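\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage[a4paper,textwidth=17cm,top=2.5cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alg}{Alg}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
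\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tpi}{2\pi\mathrm i}

\title{Baum--Bott Residues and the Conjectures on Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S65; Secondary 14C25, 14C30, 14F40}

\keywords{Baum--Bott residues, holomorphic foliations, Hodge conjecture,
standard conjectures, period conjecture}

\begin{document}

\begin{abstract}
We prove a converse to the Baum--Bott residue theorem. Take an algebraic
cycle of less than half the dimension on a smooth projective variety, and
any lift of its class to the homology of a divisor with affine complement.
We construct a foliation whose characteristic class and residue push
forward to the cycle and to the lift. As a consequence, the existence of
algebraic localizations for all foliations is equivalent to the Lefschetz
standard conjecture, and the algebraicity of those residues which are Hodge
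classes is equivalent to the Hodge conjecture. Over the algebraic numbers,
and granting the standard conjecture, Barbassa's conjecture that rational
residues are algebraic is equivalent to a form of Grothendieck's period
conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a foliation of codimension $q$ on a smooth connected complex
projective variety $X$ of dimension $n$. It is given by a saturated
involutive subsheaf $T_\F\subset T_X$. We write $N_\F=T_X/T_\F$, and we
denote by $S$ the singular locus, where $N_\F$ is not locally free. Let
$\varphi$ be a homogeneous polynomial in the Chern classes, with rational
coefficients and of degree $q<d\le n$, and put $m=n-d$. Baum and
Bott~\cite{BB} construct a residue
\[
  \Res_\varphi(\F)\in H_{2m}(S;\C)
\]
whose image in $H_{2m}(X;\C)$ is $\varphi(N_\F)\cap[X]$. It is the sum of
residues along the connected components of $S$.

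Since $\varphi(N_\F)$ is the class of an algebraic cycle, one would like to
know whether it can be localized by algebraic cycles on $S$. Call a class
in $H_{2m}(S;\C)$ \emph{algebraic} if it is a complex linear combination of
classes of subvarieties. Building on the Nash residues of
Sert\"oz~\cite{Sertoz} and of Brasselet and Suwa~\cite{BS},
Barbassa~\cite{Barbassa} proved that the residue is algebraic when $q=1$,
and for every $q$ when $\varphi\in(c_{q+1},c_{q+2},\dots)$. He conjectured
that every rational residue is algebraic
\cite[Conjecture~5.2]{Barbassa}. On the question of which residues are
rational, Corr\^ea and Seade~\cite{CS} proved the rationality conjecture of
Baum and Bott for $q=1$ and disproved it for $q\ge2$. They also showed that
for $d>q+1$ the pairing of a residue with a rational algebraic class on $X$
is an algebraic number.

These results leave open which homology classes occur as residues. Our main
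theorem says that, in a wide range and up to direct image, the residue
formula is the only restriction.

\medskip
\noindent\textbf{Theorem A.}
Let $Z$ be a smooth connected projective variety, let $T\subset Z$ be a
reduced divisor with affine complement, and let $0<2m<\dim Z$. Suppose that
$W\in\CH_m(Z)_\Q$ and $\rho\in H_{2m}(T;\C)$ have the same image in
$H_{2m}(Z;\C)$. Then there are a smooth connected projective variety $X$, a
flat morphism $f\colon X\to Z$, a foliation $\F$ on $X$ of some codimension
$q$, and a polynomial $\varphi$ of degree $q+\dim Z-2m$ with the following
properties.
\begin{enumerate}
\item The sheaf $T_\F$ is locally free. The singular locus $S$ is connected,
$f(S)=T$, and $S$ is smooth if $T$ is smooth.
\item We have
\[
  f_*\bigl(\varphi(N_\F)\cap[X]\bigr)=W\ \ \text{in }\CH_m(Z)_\Q
  \qquad\text{and}\qquad
  f_*\Res_\varphi(\F)=\rho\ \ \text{in }H_{2m}(T;\C).
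\]
\item The residue $\Res_\varphi(\F)$ is rational, is a Hodge class, or is
algebraic if and only if $\rho$ has the same property.
\end{enumerate}
\medskip

Hodge classes on a singular variety are recalled in
Subsection~\ref{ss:classes}. The idea of the proof is to turn the vanishing
of the cohomology of an affine variety above its dimension into a case of
Bott vanishing. If $E$ is an elliptic curve, the square of the Poincar\'e
class on $E\times E$ is a multiple of a point. Let $k$ be the codimension
of $W$. For a suitable finite cover $B\to Z$, this identity lets us write
the cycle $W\times[0]$ on $B\times E^k$ as a polynomial of degree $2k$ in
line bundles which are flat along $E^k$ away from $T$. The fibers $E^k$ have
codimension $\dim Z<2k$, so this polynomial localizes over $T$. Changing the
flat connections changes the localization by an arbitrary class with zero
image in $B$. A suspension then converts the polynomial into a
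characteristic class of a normal sheaf.

Theorem~A determines the exact strength of the algebraicity problem. The
weakest form of the problem ignores the residue and asks only for some
algebraic localization.

\medskip
\noindent\textbf{Theorem B.}
The following statements are equivalent:
\begin{enumerate}
\item the Lefschetz standard conjecture holds for all smooth complex
projective varieties;
\item for every foliation $\F$ and every $\varphi$ of degree $d>q$, the
class $\varphi(N_\F)\in H^{2d}(X;\Q)$ is the class of an algebraic cycle
supported on $S$;
\item statement (2) holds when $d=q+1$, the sheaf $T_\F$ is locally free,
and $S$ is smooth and connected.
\end{enumerate}
\medskip

That (1) implies (2) is a special case of a result of
Voisin~\cite[Proposition~1.6]{Voisin}. The new statement is the converse.
The next form of the problem concerns the residue itself.

\medskip
\noindent\textbf{Theorem C.}
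The Hodge conjecture holds for all smooth complex projective varieties if
and only if every Baum--Bott residue which is a Hodge class is algebraic.
It suffices to consider $d=q+1$ and connected singular loci.
\medskip

Theorem~A also produces rational residues along smooth singular loci which
are not Hodge classes (Example~\ref{ex:hypersurface}). Thus Barbassa's
conjecture needs a further hypothesis. A natural one is that the foliation
be defined over $\Qb$. The conjecture is then governed by the following
statement, which we call the \emph{period conjecture}.
\begin{quote}
Let $Y$ be a smooth projective variety over $\Qb$ and let $j\le 2m$. Let
$\gamma\in H_j(Y;\Q)$ be a nonzero class such that
$\int_\gamma\psi\in(\tpi)^m\Qb$ for all $\psi\in H^j_{\dR}(Y/\Qb)$. Then
$j=2m$ and $\gamma$ is algebraic.
\end{quote}
For $j=2m$ this is Grothendieck's period conjecture for cycles, as
formulated by Bost and Charles~\cite{BC}. For the expected vanishing when
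$j\ne2m$, see~\cite[Introduction]{KSV}.

\medskip
\noindent\textbf{Theorem D.}
The following statements are equivalent:
\begin{enumerate}
\item the period conjecture holds;
\item the Lefschetz standard conjecture holds over $\Qb$, and every
rational Baum--Bott residue of a foliation defined over $\Qb$ is algebraic.
\end{enumerate}
\medskip

In Theorems~C and~D one may read ``residue'' either as the total residue or
as the residue along a connected component.

In Section~\ref{s:prelim} we set up a ring of refined Chern classes in which
residues can be computed formally, and we study the periods of residues.
Section~\ref{s:realization} contains the construction and the proof of
Theorem~A. In Section~\ref{s:conjectures} we deduce Theorems~B, C and~D and
give examples. Section~\ref{s:final} records what is left open.

\section{Foliations, residues and refined Chern classes}\label{s:prelim}

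Homology and cohomology have complex coefficients unless we indicate
otherwise. For a closed subset $\Sigma$ of a smooth connected projective
variety $X$ of dimension $n$, we identify $H_j(\Sigma)$ with
$H^{2n-j}(X,X\setminus\Sigma)$ by Alexander duality.

\subsection{Rational, Hodge and algebraic classes}\label{ss:classes}
Let $S$ be a projective variety, possibly reducible, and let
$\widetilde S\to S$ be a resolution. The mixed Hodge structure on
$H_{2m}(S;\Q)$ has weights at least $-2m$, and its part $W_{-2m}$ of lowest
weight is the image of $H_{2m}(\widetilde S;\Q)$
\cite[\S~8.2]{Deligne}. A class in $H_{2m}(S)$ is \emph{rational} if it lies
in $H_{2m}(S;\Q)$. It is a \emph{Hodge class} if moreover it lies in
$W_{-2m}\cap F^{-m}$.

Polarizable Hodge structures are semisimple, so the Hodge classes on $S$ are
the images of the Hodge classes on $\widetilde S$. Hence the Hodge
conjecture implies that they are algebraic; compare \cite[\S~7]{Jannsen}. By
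linear algebra, a rational algebraic class is the class of a cycle with
rational coefficients.

Let $g\colon X'\to X$ be a flat morphism of smooth projective varieties, of
relative dimension $e$. Pullback in relative cohomology gives a map
$g^!\colon H_j(\Sigma)\to H_{j+2e}(g^{-1}\Sigma)$. Each of the three
properties \emph{rational}, \emph{Hodge} and \emph{algebraic} is preserved
by the following operations: direct image, the maps $g^!$, and cap product
with a Chern class or with a rational cycle on an ambient smooth variety.
Indeed, these are morphisms of mixed Hodge structures up to a twist, and
they commute with the cycle class map \cite[\S\S~19.1--19.2]{Fulton}.

\subsection{Refined Chern classes}\label{ss:refined}
The following formalism repackages Bott's vanishing argument, in the manner
of Kamber and Tondeur~\cite{KT}. Let $\Sigma\subsetneq X$ be a closed
algebraic subset, and let $\F$ be a regular foliation of codimension $q$ on
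$X\setminus\Sigma$. Fix an open neighborhood $O$ of $\Sigma$ such that
$\Sigma\hookrightarrow O$ is a homotopy equivalence. We say that a property
holds \emph{far from $\Sigma$} if it holds outside some compact set $K$ with
$\Sigma\subset K\subset O$.

Let $\I$ be the ideal generated by the conormal bundle in the algebra of
smooth forms on $X\setminus\Sigma$. Then $d\I\subset\I$ and $\I^{q+1}=0$.
The smooth forms on $X$ which lie in $\I^j$ far from $\Sigma$ form a
complex. We denote its cohomology in degree $2j$ by $R^j(X)$. Then $R^*(X)$
is a commutative graded ring which maps to $H^{2*}(X)$, and $R^j(X)=0$ for
$j>n$. Moreover,
\begin{equation}\label{eq:R}
  R^j(X)=H^{2j}_c(O)=H^{2j}(X,X\setminus\Sigma)=H_{2n-2j}(\Sigma)
  \qquad\text{for } j>q .
\end{equation}

Let $(X',\Sigma',O',\F')$ be a second set of such data, of codimension $q'$.
Let $p\colon X'\to X$ be a morphism which sends leaves to leaves and
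satisfies $\Sigma'=p^{-1}\Sigma$ and $O'=p^{-1}O$. It induces a ring
homomorphism $p^*\colon R^*(X)\to R^*(X')$. Suppose that $u\in R^j(X)$ and
$v\in R^i(X')$, with $j>q$ and $i+j>q'$. Then $u$ is represented by a form
with compact support in $O$. Hence, under \eqref{eq:R}, the product
$p^*u\cdot v$ is the cup product of the pullback of the relative class $u$
with the image of $v$ in $H^{2i}(X')$.

\begin{definition}
A \emph{foliated sheaf} is a coherent sheaf $G$ on $X$ which is locally free
on $X\setminus\Sigma$ and carries there a flat algebraic partial connection
along $\F$. A smooth connection on $G$ over an open subset of
$X\setminus\Sigma$ is \emph{basic} if it has type $(1,0)$ and extends the
partial connection.

Fix a finite locally free resolution $G_\bullet\to G$. A system of smooth
connections on its terms is \emph{adapted} if, far from $\Sigma$, it is
compatible with the maps of the resolution and with a basic connection on
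$G$. If $G$ is locally free on $X$, we call it a \emph{foliated bundle} and
use the trivial resolution.
\end{definition}

Adapted systems exist by a partition of unity, and they form a convex set.

\begin{lemma}\label{lem:refined}
The Chern forms of an adapted system define classes
$\hat c_j(G)\in R^j(X)$ which do not depend on the system.
\begin{enumerate}
\item For foliated bundles, these classes commute with pullback, vanish
above the rank, and satisfy the Whitney formula for exact sequences
compatible with the partial connections. The class $\hat c_1$ is additive on
tensor products of line bundles.
\item Suppose that $\F$ is the restriction of a foliation on $X$, and give
$N_\F$ the Bott partial connection. For $\varphi$ of degree $d>q$, the class
$\hat\varphi(N_\F):=\varphi(\hat c_1(N_\F),\hat c_2(N_\F),\dots)$ is the
image of $\Res_\varphi(\F)$ in $H_{2n-2d}(\Sigma)$.
\end{enumerate}
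\end{lemma}

\begin{proof}
Far from $\Sigma$, the Chern forms of an adapted system are those of a basic
connection. The same holds for the transgression forms between two adapted
systems. In a local holomorphic frame which is flat along the leaves, the
matrix of a basic connection has entries in $\I$. So does its curvature.
Hence the $j$th Chern form and its transgressions lie in $\I^j$ far from
$\Sigma$. This proves the first assertion.

Near a point of $X\setminus\Sigma$, an exact sequence of foliated bundles is
pulled back from the local leaf space, so it splits compatibly with the
partial connections. A partition of unity gives an adapted connection on the
middle term which preserves the subbundle. The Whitney formula then holds
for the Chern forms. The other assertions of (1) also hold for forms.

Baum and Bott define the residue as the class of the compactly supported
form attached to a system which is adapted with respect to a small
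neighborhood of $S$ \cite{BB}; see also \cite[Lemma~3.5]{CS}. Since
$S\subset\Sigma$, such a system is also adapted with respect to $O$. This
proves (2).
\end{proof}

\subsection{Periods of residues}
For algebraic de Rham cohomology and its comparison with singular
cohomology, see \cite{Grothendieck,Hartshorne,HMS}. If $\Sigma$ is a
projective variety over $\Qb$, put
\[
  P_{j,m}(\Sigma)=\bigl\{\gamma\in H_j(\Sigma):
  \langle\psi,\gamma\rangle\in(\tpi)^m\Qb
  \ \text{ for all }\psi\in H^j_{\dR}(\Sigma/\Qb)\bigr\}.
\]
This is a $\Qb$-structure on $H_j(\Sigma)$, and it is preserved by direct
images. If $\Sigma\subset X$ are defined over $\Qb$, with $X$ smooth of
dimension $n$, duality in de Rham cohomology gives
\begin{equation}\label{eq:P}
  P_{j,m}(\Sigma)=(\tpi)^{m-n}\,H^{2n-j}_{\dR}\bigl((X,X\setminus\Sigma)/\Qb\bigr).
\end{equation}
The next lemma is a cohomological counterpart of the results on fields of
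definition of numerical residues in \cite[Theorem~E]{CS}.

\begin{lemma}\label{lem:periods}
Suppose that $X$, $\Sigma$, $\F$, a foliated sheaf $G$ and its resolution
are defined over $\Qb$. If $\varphi$ has degree $d>q$ and $m=n-d$, then
$\hat\varphi(G)\in P_{2m,m}(\Sigma)$.
\end{lemma}

\begin{proof}
By Jouanolou's device~\cite{Jouanolou}, there are bundles of affine spaces
$J\to X$ and $J'\to J\times_X(X\setminus\Sigma)$ over $\Qb$ whose total
spaces are affine. The mapping cone of the pullback of forms along $J'\to J$
computes $H^*(X,X\setminus\Sigma)$ when we use smooth forms. It computes the
de Rham $\Qb$-structure when we use algebraic forms over $\Qb$. Pull $\F$
back to $J'$, where it still has codimension $q$.

Let $\nabla$ be a system of smooth connections on $G_\bullet$ over $J$. Let
$\nabla'$ be a system over $J'$ which is compatible with a basic connection
on $G$. Then $\varphi(\nabla')=0$. So $\varphi(\nabla)$ and the
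transgression form from $\nabla'$ to $\nabla$ make up a cocycle in the cone.
Its class does not depend on the choices, by the homotopy formula: the
choices form a convex set, and the transgression between two choices of
$\nabla'$ lies in $\I^d=0$.

First take for $\nabla$ the pullback of an adapted system, and for $\nabla'$
the pullback of a system on $X\setminus\Sigma$ which agrees with it far from
$\Sigma$. This shows that the class is $\hat\varphi(G)$. Next, on a smooth
affine variety every vector bundle has an algebraic connection, and every
exact sequence of vector bundles splits. So $\nabla$ and $\nabla'$ can also
be chosen algebraic over $\Qb$. Then $(\tpi)^d$ times the cocycle is defined
over $\Qb$, and we conclude by \eqref{eq:P}.
\end{proof}

\section{Realization of Baum--Bott residues}\label{s:realization}

Throughout this section $Z$, $T$, $W$ and $\rho$ are as in Theorem~A. We put
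\[
  b=\dim Z\ge3\qquad\text{and}\qquad k=b-m,\qquad\text{so that } b<2k .
\]
We say that we are in the \emph{arithmetic case} if $Z$, $T$ and $W$ are
defined over $\Qb$ and $\rho\in P_{2m,m}(T)$. We shall prove the following
more precise statement.

\begin{theorem}\label{thm:main}
Theorem~A holds. In the arithmetic case, $X$, $f$ and $\F$ can be chosen
over $\Qb$.
\end{theorem}

Fix an elliptic curve $E$ and a nonzero invariant form $dz$ on it, both
defined over $\Qb$. Let $\kappa$ be the constant for which
$\kappa\,dz\wedge d\bar z$ has integral one.

\subsection{A cover inside a power of an elliptic curve}

\begin{lemma}\label{lem:cover}
There are a smooth connected closed subvariety $B$ of some power $E^M$ and a
finite flat morphism $\nu\colon B\to Z$ with the following property. If
$w_j\colon B\to E$ are the coordinate maps, then $\nu^*W$ is a polynomial
with rational coefficients in the divisor classes $\theta_j=w_j^*[0]$. If
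$T$ is smooth, we may assume that $\nu^{-1}(T)$ is smooth. In the arithmetic
case, $B$ and $\nu$ can be chosen over $\Qb$.
\end{lemma}

\begin{proof}
The Chern character is a rational isomorphism, so $W$ is a rational
polynomial in the Chern classes of finitely many vector bundles
\cite[Example~15.2.16]{Fulton}. Let $Z'\to Z$ be the fiber product of their
flag bundles. On $Z'$, the pullback of $W$ is a polynomial in divisor
classes.

We cut $Z'$ down to a finite cover, as in \cite{KV}. Embed $Z'$ in a
projective space, and suppose that its fibers over $Z$ have pure dimension
$e>0$. Containing a given subvariety of positive dimension imposes at least
$b+1$ conditions on hypersurfaces of degree $b$. Since $\dim Z=b$, a general
such hypersurface contains no irreducible component of any fiber. It
therefore cuts every fiber in pure dimension $e-1$. By Bertini's theorem,
its intersection with $Z'$ is smooth and connected, and smoothness of the
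preimage of $T$ is preserved. Repeating this step, we may assume that
$Z'\to Z$ is finite and surjective.

Every divisor is a difference of very ample divisors. So there is an
embedding $Z'\subset\PP:=\prod_i\PP^{M_i}$ such that the pullback of $W$ is
a polynomial in the hyperplane classes. Put $M=\sum M_i$, and let
$\mu\colon E^M\to\PP$ be the product of the finite maps
\[
  E^{M_i}\longrightarrow(E/{\pm1})^{M_i}\longrightarrow
  \operatorname{Sym}^{M_i}\PP^1=\PP^{M_i}.
\]
The pullback of each hyperplane class is a sum of classes $2w_j^*[0]$.
Replace $Z'$ by a general translate under $\prod_i\mathrm{PGL}_{M_i+1}$. By
Kleiman's transversality theorem~\cite{Kleiman74}, $\mu^{-1}(Z')$ is smooth
of pure dimension $b$, and the preimage of $T$ in it is smooth if $T$ is.
Take for $B$ a connected component. The map $B\to Z$ is finite between
smooth varieties of the same dimension, so it is flat. All the genericity
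conditions hold on dense Zariski open sets, so they can be met over $\Qb$.
\end{proof}

Put $D=\nu^{-1}(T)_{\mathrm{red}}$ and $U=B\setminus D$. Then $U$ is affine.
In particular $H^{2b-1}(U)=0$, so $H_0(D)$ injects into $H_0(B)$ and $D$ is
connected. Fix a neighborhood $O$ of $D$ which deformation retracts onto
$D$. Fix also a smooth function $\chi$ on $B$ which vanishes near $D$ and
equals one far from $D$. All the varieties below are smooth and projective
over $B$. We apply Subsection~\ref{ss:refined} to them using the preimages
of $D$ and $O$.

\subsection{Line bundles with relative connections}
Let $A=E^k$, with invariant forms $dz_1,\dots,dz_k$, and let $Y=B\times A$.
We foliate $Y$ by the fibers of $Y\to B$. A foliated bundle on $Y$ is then a
bundle with a flat relative connection over $U\times A$. The foliation has
codimension $b<2k$, so
\[
  R^{2k}(Y)=H_{2m}(D\times A).
\]

Call a $2$-form on $Y$ \emph{mixed} if it is a sum of products of a smooth
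$1$-form on $B$ with a translation invariant $1$-form on $A$. Call a
foliated line bundle \emph{mixed} if it has an adapted connection with mixed
Chern form. Mixed line bundles are closed under tensor products and duals.
Since $A$ has real dimension $2k$,
\begin{equation}\label{eq:mixed}
  \hat c_1(L_0)\,\hat c_1(L_1)\cdots\hat c_1(L_{2k})=0
  \qquad\text{for any mixed line bundles } L_0,\dots,L_{2k}.
\end{equation}

\begin{proposition}\label{prop:lines}
There are mixed line bundles $L_1,\dots,L_t$ and rational numbers
$\lambda_1,\dots,\lambda_t$ such that
\begin{align*}
  \sum_a\lambda_a\,c_1(L_a)^{2k}&=\nu^*W\times[0]
     &&\text{in }\CH^{2k}(Y)_\Q,\\
  \sum_a\lambda_a\,\hat c_1(L_a)^{2k}&=\nu^!\rho\times[0]
     &&\text{in }H_{2m}(D\times A).
\end{align*}
In the arithmetic case, the $L_a$ and their relative connections can be
chosen over $\Qb$.
\end{proposition}

\begin{proof}
A rational homogeneous polynomial of degree $2k$ is a rational combination
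of $2k$th powers of linear forms with integer coefficients. It therefore
suffices to obtain both identities with one rational homogeneous polynomial
of degree $2k$ in mixed line bundles.

\emph{Step 1: the cycle.}
Let $\mathcal P=\mathcal O(\Delta-E\times0-0\times E)$ be the Poincar\'e
bundle on $E\times E$, with coordinates $(w,z)$. The three curves have
trivial normal bundles and meet pairwise at the origin, so
\begin{equation}\label{eq:poincare}
  c_1(\mathcal P)^2=-2\,[0]\times[0]\qquad\text{in }\CH^2(E\times E).
\end{equation}
Give $\mathcal P$ a Hermitian metric with translation invariant Chern form.
This form is $-\kappa(dw\wedge d\bar z+dz\wedge d\bar w)$.

The bundle $(w_j\times1)^*\mathcal P$ on $B\times E$ has an algebraic
relative connection over $U\times E$. Indeed, the obstruction lies in
\[
  H^1\bigl(U\times E,\Omega^1_{U\times E/U}\bigr)
  =\mathcal O(U)\otimes H^1(E,\Omega^1_E),
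\]
and it is given by the degree on the fibers, which is zero. Such a
connection is flat, because the fibers are curves. On each fiber, it and the
Chern connection are both flat of type $(1,0)$. Hence they differ along the
fibers by $u\,dz$, where $u$ is a smooth function on $U$. Adding
$\chi u\,dz$ to the Chern connection gives an adapted connection.

Pull this bundle back along the $l$th projection $Y\to B\times E$. We get a
mixed line bundle $\mathcal P_{l,j}$ with Chern form
\[
  \alpha_{l,j}=-\kappa\,(\xi_j\wedge d\bar z_l+dz_l\wedge\bar\xi_j)
  +d(\chi u_j)\wedge dz_l ,
\]
where $\xi_j=w_j^*dz$ and $u_j$ is a smooth function on $U$. By
\eqref{eq:poincare},
\[
  \prod_{l=1}^kc_1(\mathcal P_{l,j_l})^2
  =(-2)^k\,(\theta_{j_1}\cdots\theta_{j_k})\times[0].
\]
By Lemma~\ref{lem:cover}, there is therefore a rational homogeneous
polynomial $\Psi$ of degree $2k$ with
$\Psi(c_1(\mathcal P_{l,j}))=\nu^*W\times[0]$.

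Put $\tau=\bigwedge_l\kappa\,dz_l\wedge d\bar z_l$. Since the forms
$\alpha_{l,j}$ are mixed, we have $\Psi(\alpha_{l,j})=\beta\wedge\tau$ for a
closed $2k$-form $\beta$ on $B$. This form vanishes far from $D$, because
$2k>b$. Thus
\[
  \Psi\bigl(\hat c_1(\mathcal P_{l,j})\bigr)=[\beta]\times[0],
  \qquad[\beta]\in H^{2k}_c(O)=H_{2m}(D),
\]
and the image of $[\beta]$ in $H^{2k}(B)$ is $\cl(\nu^*W)$.

\emph{Step 2: the residue.}
Consider the exact sequence
\[
  H^{2k-1}(U)\xrightarrow{\ \partial\ }H^{2k}_c(O)\longrightarrow H^{2k}(B),
  \qquad\partial[\omega]=[d(\chi\omega)].
\]
By hypothesis, $\nu^!\rho-[\beta]$ maps to zero in $H^{2k}(B)$. If $2k-1>b$,
the group on the left vanishes and we are done. Suppose that $2k-1=b$. Since
$U$ is affine, Grothendieck's theorem~\cite{Grothendieck} gives an algebraic
form $\omega$ of top degree on $U$ such that
\[
  \nu^!\rho-[\beta]=(\tpi)^{-k}\,\partial[\omega].
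\]
In the arithmetic case, write $\Psi$ as a combination of powers of linear
forms and apply Lemma~\ref{lem:periods}. This gives
$[\beta]\in P_{2m,m}(D)$. By \eqref{eq:P}, we may then choose $\omega$ over
$\Qb$.

The $\mathcal O(U)$-module $\Omega^1(U)$ is generated by exact forms. It is
also generated by the $\xi_j$, since $B\subset E^M$. Hence $\omega$ is a
finite sum of forms
\[
  \omega_0=g_1\,\xi_{j_1}\wedge dg_2\wedge\xi_{j_2}\wedge\dots\wedge
  dg_k\wedge\xi_{j_k},\qquad g_l\in\mathcal O(U).
\]
For one such form, let $\mathcal Q_l$ be the trivial line bundle on $Y$ with
relative connection $d-g_l\,dz_l$. The adapted connection
$d-\chi g_l\,dz_l$ has the mixed Chern form
$\alpha'_l=(\tpi)^{-1}d(\chi g_l)\wedge dz_l$. Only the first term of
$\alpha_{l,j_l}$ survives multiplication by $dz_l$. Therefore
\[
  \bigwedge_{l=1}^k\alpha'_l\wedge\alpha_{l,j_l}
  =(\tpi)^{-k}\,d\omega_1\wedge\tau,
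  \qquad
  \omega_1=\chi g_1\,\xi_{j_1}\wedge
  \bigwedge_{l=2}^k\bigl(d(\chi g_l)\wedge\xi_{j_l}\bigr).
\]
The form $\omega_1-\chi\omega_0$ is smooth on $B$ and vanishes far from $D$.
It follows that
\[
  \prod_{l=1}^k\hat c_1(\mathcal Q_l)\,\hat c_1(\mathcal P_{l,j_l})
  =(\tpi)^{-k}\,\partial[\omega_0]\times[0].
\]
The same monomial vanishes in the Chow ring, because the $\mathcal Q_l$ are
trivial. Adding these monomials to $\Psi$, one for each summand of $\omega$,
gives the required polynomial.
\end{proof}

\subsection{The foliation and its singular locus}
We now suspend the line bundles $L_a$. Projectivized sums of line bundles
over abelian varieties are also the source of the projective counterexample
in~\cite{CS}. We add one factor with unipotent holonomy, whose purpose is to
prescribe the singular locus.

Choose $e\ge1$ greater than the order of the poles along $D\times A$ of the
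relative connections of all the $L_a$, and put
\[
  \T=T_{Y/B}\otimes\mathcal O_Y(-e(D\times A)).
\]
This is the pullback of $\mathcal O_B(-eD)^{\oplus k}$, and it equals
$T_{Y/B}$ over $U\times A$. Choose integers $r_0,\dots,r_t$ with
\begin{equation}\label{eq:gaps}
  r_0>\dim Y\qquad\text{and}\qquad r_a>r_{a-1}+\dim Y\quad(1\le a\le t),
\end{equation}
and put $r=\sum_a r_a$. Define bundles of rank $r_a+1$ on $Y$ by
\[
  V_0=\mathcal O_Y\oplus\T\oplus\mathcal O_Y^{\oplus(r_0-k)},
  \qquad
  V_a=L_a\oplus\mathcal O_Y^{\oplus r_a}\quad(a\ge1).
\]
For $a\ge1$ we give $V_a$ the direct sum connection. On $V_0$ we set
\[
  \nabla_v(x,w,y)=\bigl(v(x),\ v(w)-xv,\ v(y)\bigr)
  \qquad\text{for } v\in T_{Y/B}\text{ over }U\times A .
\]
This connection is flat, since for invariant fields $v$ the endomorphisms
$(x,w,y)\mapsto(0,xv,0)$ commute and are constant along the fibers.

Let $X_a=\PP(V_a)$ be the bundle of lines in $V_a$, and let
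\[
  p\colon X=X_0\times_Y\dots\times_YX_t\longrightarrow Y .
\]
Let $f\colon X\to Z$ be the composite of $p$ with $Y\to B\to Z$. It is flat.
Put $\Sigma=p^{-1}(D\times A)$. The horizontal lifts of $T_{Y/B}$ define a
regular foliation on $X\setminus\Sigma$, and similarly on each $X_a$. Let
$\F$ be its extension to $X$. We have
\[
  n=\dim X=b+k+r\qquad\text{and}\qquad q=b+r .
\]
Let $x_0$ be the section of $\mathcal O_{X_0}(1)$ given by the first
projection $V_0\to\mathcal O_Y$.

\begin{lemma}\label{lem:singular}
We have $T_\F\simeq p^*\T$, and the singular locus of $\F$ is
$S=\Sigma\cap\{x_0=0\}$.
\end{lemma}

\begin{proof}
Let $\phi$ be a local equation of $D$. The fields
$\phi^e\partial/\partial z_l$ form a frame of $\T$. Let $x_1,\dots,x_k$ be
the corresponding homogeneous coordinates on $X_0$. After trivializing the
$L_a$ locally, the horizontal lifts of these fields are
\[
  v_l=\phi^e\frac{\partial}{\partial z_l}
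  +x_0\frac{\partial}{\partial x_l}+\phi\,v'_l .
\]
Here $v'_l$ is tangent to the factors $X_a$ with $a\ge1$, and it is regular
by the choice of $e$. So horizontal lifting extends to a morphism
$p^*\T\to T_X$.

Along $\Sigma$ we have $v_l=x_0\,\partial/\partial x_l$. These fields on
$\PP^{r_0}$ are linearly independent where $x_0\neq0$, and they vanish where
$x_0=0$. Thus $p^*\T$ is a subbundle of $T_X$ exactly on the complement of
$\Sigma\cap\{x_0=0\}$. This set has codimension two and $p^*\T$ is locally
free. So $p^*\T$ is saturated, and it equals $T_\F$.
\end{proof}

Let $s_j$ be the $j$th power sum of the Chern roots, written as a polynomial
in the Chern classes. Let $T_a$ be the pullback of $T_{X_a/Y}$ to $X$.

Near a point of $U\times A$, flat frames of the $V_a$ identify $X$ with a
product $B'\times A'\times\prod_a\PP^{r_a}$, where $B'\subset U$ and
$A'\subset A$ are open and the leaves are the copies of $A'$. In these
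charts the sequence
\begin{equation}\label{eq:tangent}
  0\longrightarrow\bigoplus_aT_a\longrightarrow T_{X/A}
  \longrightarrow T_B\longrightarrow0
\end{equation}
and the Euler sequences of the $X_a$ are pulled back from the leaf space. So
they are exact sequences of foliated bundles. The natural map
$T_{X/A}\to N_\F$ is an isomorphism on $X\setminus\Sigma$ which respects the
partial connections.

\begin{lemma}\label{lem:newton}
For $j>b$ we have $s_j(N_\F)=\sum_as_j(T_a)$ in $\CH^j(X)$, and
$\hat s_j(N_\F)=\sum_a\hat s_j(T_a)$ in $R^j(X)$.
\end{lemma}

\begin{proof}
In $K$-theory, $[N_\F]=\sum_a[T_a]+[T_B]+[T_A]-[p^*\T]$. The last three
bundles are pulled back from $B$, which has dimension $b$. This gives the
first identity.

For the second we use the resolution $0\to p^*\T\to T_X\to N_\F\to0$. Choose
a smooth splitting $T_X=T_{X/A}\oplus T_A$ which is the horizontal one far
from $\Sigma$. Give $T_X$ the direct sum of an adapted connection on
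$T_{X/A}$ and the trivial connection on $T_A$. Give $p^*\T$ a connection
which is pulled back from $B$ and agrees with the trivial connection on
$T_A$ far from $\Sigma$. This system is adapted. For $j>b$, forms of degree
$2j$ on $B$ vanish, so $\hat s_j(N_\F)=\hat s_j(T_{X/A})$ and
$\hat s_j(T_B)=0$. The Whitney formula for \eqref{eq:tangent} completes the
proof.
\end{proof}

\subsection{Residue calculation and proof of the theorem}
The next calculation is valid both in $\CH^*(X)_\Q$ and in $R^*(X)$, and we
omit the hats. For $a\ge1$ put $\ell_a=p^*c_1(L_a)$, and for all $a$ let
$\zeta_a$ be the first Chern class of $\mathcal O_{X_a}(1)$.

\begin{lemma}\label{lem:polynomial}
There is a rational homogeneous polynomial $\varphi$ of degree $r+2k$ such
that, in both rings,
\begin{equation}\label{eq:phi}
  \varphi(N_\F)=\Bigl(\sum_a\lambda_a\ell_a^{2k}\Bigr)\eta
  +\sum_{a,c\ge1}\ell_a^{2k}\ell_c\,\eta_{a,c},
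  \qquad
  \eta=\frac{s_{r_0}(T_0)\prod_{c\ge1}\zeta_c^{r_c}}{(r_0+1)\deg\nu},
\end{equation}
for some classes $\eta_{a,c}$ of degree $r-1$.
\end{lemma}

\begin{proof}
We first claim that, if $j_c\ge r_c$ for $0\le c\le t$, then
\begin{equation}\label{eq:separate}
  \prod_cs_{j_c}(N_\F)=\prod_cs_{j_c}(T_c).
\end{equation}
By Lemma~\ref{lem:newton}, the left side is the sum of the products
$\prod_cs_{j_c}(T_{\sigma(c)})$ over all maps $\sigma$ from $\{0,\dots,t\}$
to itself. The factors with $\sigma(c)=a$ are pulled back from $X_a$. So
such a product vanishes unless
\[
  \sum_{\sigma(c)=a}j_c\le r_a+\dim Y\qquad\text{for every }a .
\]
By \eqref{eq:gaps}, this forces $\sigma(c)\ge c$ for all $c$. It also shows
that if $\sigma(a)=a$, then no other index is mapped to $a$. Descending
induction from $a=t$ shows that $\sigma$ is the identity. This proves
\eqref{eq:separate}.

For $a\ge1$ and $j\ge1$, the Euler sequence gives
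\[
  s_j(T_a)=r_a\zeta_a^j+(\zeta_a+\ell_a)^j
  \qquad\text{and}\qquad
  \zeta_a^{r_a}(\zeta_a+\ell_a)=c_{r_a+1}(T_a)=0 .
\]
The second relation implies $\zeta_a^{r_a+2k}=\ell_a^{2k}\zeta_a^{r_a}$ and
\[
  (\zeta_a+\ell_a)^{r_a+2k}
  =(\zeta_a+\ell_a)\sum_{i<r_a}\binom{r_a+2k-1}{i}\zeta_a^i\,\ell_a^{r_a+2k-1-i}.
\]
Put $\epsilon_a=r_a+\binom{r_a+2k-1}{r_a-1}>0$. Then
\[
  s_{r_a}(T_a)\equiv(r_a+1)\zeta_a^{r_a}\pmod{\ell_a},
  \qquad
  s_{r_a+2k}(T_a)\equiv\epsilon_a\,\ell_a^{2k}\zeta_a^{r_a}\pmod{\ell_a^{2k+1}}.
\]
Together with \eqref{eq:separate}, this gives \eqref{eq:phi} for
\[
  \varphi=\frac1{\deg\nu}\sum_{a=1}^t\frac{\lambda_a}{\epsilon_a}\,s_{r_a+2k}
  \prod_{\substack{0\le c\le t\\c\ne a}}\frac{s_{r_c}}{r_c+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degree of $\varphi$ is $d=r+2k=q+b-2m$, and $n-d=m$. By
Lemma~\ref{lem:singular}, $T_\F$ is locally free, and $S\to D$ is a smooth
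projective morphism with connected fibers. This gives (1). In the arithmetic
case, all the algebraic data have been chosen over $\Qb$.

The class $s_{r_0}(T_0)$ has degree $r_0+1$ on $\PP^{r_0}$. Hence
$p_*\eta=[Y]/\deg\nu$ in the Chow ring, while $p_*\eta_{a,c}=0$ for reasons
of degree. By \eqref{eq:phi} and Proposition~\ref{prop:lines},
\[
  p_*\bigl(\varphi(N_\F)\cap[X]\bigr)=\frac{1}{\deg\nu}\,\nu^*W\times[0].
\]
Pushing forward to $Z$ gives the first identity of (2).

In $R^d(X)$, the second sum in \eqref{eq:phi} vanishes by \eqref{eq:mixed}.
Let $\iota\colon S\hookrightarrow\Sigma$ be the inclusion, and put
$\eta'=\eta\cdot p^*[B\times0]\in\CH^{r+k}(X)_\Q$. We use
Lemma~\ref{lem:refined}(2), Proposition~\ref{prop:lines}, and the
description of products in Subsection~\ref{ss:refined}. They give
\begin{equation}\label{eq:residue}
  \iota_*\Res_\varphi(\F)=\cl(\eta')\cap f^!\rho
  \qquad\text{in }H_{2m}(\Sigma).
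\end{equation}
Since $f_*\eta'=[Z]$, the projection formula gives
$f_*\Res_\varphi(\F)=\rho$. This proves (2), and also the implications in
(3) from the residue to $\rho$.

Conversely, suppose that $\rho$ has one of the three properties. By
\eqref{eq:residue}, so does $\iota_*\Res_\varphi(\F)$. Let $\Sigma'$ be the
preimage of $D$ in $X_1\times_Y\dots\times_YX_t$. Then
$g\colon\Sigma\to\Sigma'$ is a $\PP^{r_0}$-bundle, and
$g_S\colon S\to\Sigma'$ is the hyperplane subbundle cut out by the section
$x_0$ of $\mathcal O(1)$. By the projective bundle formula, there are unique
classes $\gamma_i\in H_*(\Sigma')$ with
\[
  \Res_\varphi(\F)=\sum_{i=0}^{r_0-1}\zeta_0^{\,i}\cap g_S^!\gamma_i,
  \qquad\text{and then}\qquad
  \iota_*\Res_\varphi(\F)=\sum_{i=0}^{r_0-1}\zeta_0^{\,i+1}\cap g^!\gamma_i .
\]
By the same formula for $g$, the $\gamma_i$ are obtained from
$\iota_*\Res_\varphi(\F)$ through cap products with Chern classes and $g_*$.
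So they have the property in question, and so does $\Res_\varphi(\F)$. This
proves (3). The argument also shows that $\iota_*$ is injective.
\end{proof}

\section{The conjectures on algebraic cycles}\label{s:conjectures}

From now on $Y$ denotes an arbitrary smooth connected projective variety,
and $h$ denotes a hyperplane class. We write
$\Alg^p(Y)\subset H^{2p}(Y;\Q)$ for the space of rational algebraic classes.

\subsection{The standard conjecture}
We use the Lefschetz standard conjecture in the following form: for every
$Y$ of dimension $n$ and every $p\le n/2$, the map
\[
  h^{n-2p}\colon\Alg^p(Y)\longrightarrow\Alg^{n-p}(Y)
\]
is bijective. This map is always injective by the hard Lefschetz theorem.
Taken for all $Y$, the statement is equivalent to the algebraicity of the
inverse Lefschetz operators. In characteristic zero it is also equivalent to
the equality of homological and numerical equivalence
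\cite[\S\S~4--5]{Kleiman94}.

The spreading argument in the next lemma follows
\cite[Proposition~2.7]{Voisin}.

\begin{lemma}\label{lem:spread}
Suppose that, for every smooth connected projective variety $Z$ of dimension
$2m+1\ge3$ and every smooth hyperplane section $T$, each element of
$\CH_m(Z)_\Q$ is homologous to a cycle supported on $T$. Then the Lefschetz
standard conjecture holds.
\end{lemma}

\begin{proof}
We first show that $h\colon\Alg^m(Z)\to\Alg^{m+1}(Z)$ is surjective. Fix
$W\in\CH_m(Z)_\Q$. Let $\Pi$ be the space of hyperplane sections, and let
$\mathcal H\subset Z\times\Pi$ be the universal one. Every smooth fiber of
$\mathcal H\to\Pi$ carries a rational cycle whose class in $Z$ is $\cl(W)$.

The relative Hilbert scheme has countably many components, and there are
countably many choices of coefficients. So one family of such cycles
dominates $\Pi$. Cutting and shrinking its base, we obtain a finite \'etale
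cover $\Pi'$ of a dense open subset of $\Pi$, and a rational cycle on
$\mathcal H\times_\Pi\Pi'$ all of whose fibers have class $\cl(W)$ in $Z$.
Push this cycle forward, take its closure in $\mathcal H$, and divide by the
degree of the cover. We get $\Gamma\in\CH^m(\mathcal H)_\Q$ whose
restriction to a general fiber $T$ has class $\cl(W)$ in $Z$.

Since $\mathcal H$ is a projective bundle over $Z$, we can write
$\Gamma=\sum_i\Gamma_i\,h_\Pi^i$, where $\Gamma_i\in\CH^{m-i}(Z)_\Q$ and
$h_\Pi$ is the hyperplane class of $\Pi$. Thus $\Gamma|_T=\Gamma_0|_T$ and
$\cl(W)=h\cdot\cl(\Gamma_0)$, as claimed.

Now let $\dim Y=n\ge2$, let $2p<n$, and put $a_i=\dim\Alg^i(Y)$. Take
$Z=Y\times\PP^{n-2p-1}$, so that $m=n-p-1$. Then
\[
  a_{p+1}+\dots+a_{n-p}=\dim\Alg^{m+1}(Z)
  \le\dim\Alg^m(Z)=a_p+\dots+a_{n-p-1}.
\]
Hence $a_{n-p}\le a_p$, and the injective map $h^{n-2p}$ is bijective. The
remaining cases are trivial.
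\end{proof}

\begin{proof}[Proof of Theorem~B]
Assume (1). By \cite[Proposition~1.6]{Voisin}, an algebraic class on $X$
which vanishes on the complement of a closed algebraic subset is the class
of a cycle supported on that subset. Bott vanishing then gives (2). Clearly
(2) implies (3).

Assume (3). Let $Z$ and $T$ be as in Lemma~\ref{lem:spread}, and let
$W\in\CH_m(Z)_\Q$. By the weak Lefschetz theorem, $\cl(W)$ lifts to a class
$\rho\in H_{2m}(T)$. The foliation given by Theorem~A satisfies the
conditions in (3). So $\varphi(N_\F)\cap[X]$ is homologous to a cycle on
$S$. Applying $f_*$, we see that $W$ is homologous to a cycle on $T$.
Lemma~\ref{lem:spread} gives (1).
\end{proof}

\subsection{The Hodge conjecture}
The next lemma serves for both Theorem~C and Theorem~D. Let $K$ be $\C$ or
$\Qb$, and let $S$ be a projective variety over $K$. If $K=\C$, call a class
in $H_{2m}(S;\Q)$ \emph{distinguished} if it is a Hodge class. If $K=\Qb$,
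call it distinguished if it lies in $P_{2m,m}(S)$. In both cases rational
algebraic classes are distinguished. For $K=\Qb$ this holds because every
complex cycle specializes to a homologous cycle over $\Qb$.

\begin{lemma}\label{lem:reduction}
Assume the Lefschetz standard conjecture over $K$. Assume also that every
distinguished residue of degree $q+1$, of a foliation over $K$ with
connected singular locus, is algebraic. Then every distinguished class on a
smooth projective variety over $K$ is algebraic.
\end{lemma}

\begin{proof}
Let $\delta_p(Y)$ be the dimension of the space of distinguished classes in
$H^{2p}(Y;\Q)$ modulo $\Alg^p(Y)$.

Suppose first that $\dim Y=2m\ge2$. Let $H$ be a smooth hyperplane section
and let $\gamma\in H_{2m}(Y;\Q)$ be distinguished. Put
\[
  Z=Y\times\PP^1,\qquad
  T=\bigl(Y\times\{0,\infty\}\bigr)\cup\bigl(H\times\PP^1\bigr),\qquad
  \rho=\gamma\times[0]-\gamma\times[\infty].
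\]
Then $Z\setminus T$ is affine, and $\rho\in H_{2m}(T;\Q)$ is distinguished
and has zero image in $Z$. Apply Theorem~\ref{thm:main} with $W=0$. The
resulting residue is distinguished, by Theorem~A(3) and, when $K=\Qb$, by
Lemma~\ref{lem:periods}. So it is algebraic, and therefore $\rho$ is
algebraic.

Restrict $\rho$, in Borel--Moore homology, to the open subset
$(Y\setminus H)\times\{0\}$ of $T$. We find a rational cycle $\Gamma$ on $Y$
such that $\gamma-\cl(\Gamma)$ vanishes on $Y\setminus H$. This difference
comes from $H^{2m-2}(H;\Q)=H^{2m-2}(Y;\Q)$. Thus
\[
  \gamma=\cl(\Gamma)+h\,\gamma'\qquad\text{with }\gamma'\in H^{2m-2}(Y;\Q).
\]
Multiplication by $h$ is injective in this degree, so $\gamma'$ is
distinguished. We conclude that $\delta_m(Y)\le\delta_{m-1}(Y)$.

Now let $Y$ have any dimension $n$, and let $1\le p\le n/2$. Apply this
inequality to $Y\times\PP^{n-2p}$, for which $m=n-p$. It reads
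\[
  \delta_p(Y)+\dots+\delta_{n-p}(Y)\le\delta_{p-1}(Y)+\dots+\delta_{n-p-1}(Y),
\]
that is, $\delta_{n-p}(Y)\le\delta_{p-1}(Y)$. The hard Lefschetz isomorphism
is bijective on distinguished classes. By assumption it is also bijective on
algebraic classes. Hence $\delta_p(Y)=\delta_{n-p}(Y)\le\delta_{p-1}(Y)$.
Since $\delta_0(Y)=\delta_n(Y)=0$, all the $\delta_p(Y)$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~C]
We saw in Subsection~\ref{ss:classes} that the Hodge conjecture implies the
algebraicity of Hodge classes on all projective varieties.

Conversely, suppose that residues which are Hodge classes are algebraic when
$d=q+1$ and $S$ is connected. Let $Z$ and $T$ be as in
Lemma~\ref{lem:spread}, and let $W\in\CH_m(Z)_\Q$. The map
$H_{2m}(T;\Q)\to H_{2m}(Z;\Q)$ is a surjection of polarizable Hodge
structures, so $\cl(W)$ lifts to a Hodge class $\rho$ on $T$. By Theorem~A
and our hypothesis, $\rho$ is algebraic. So the standard conjecture holds by
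Lemma~\ref{lem:spread}. The Hodge conjecture now follows from
Lemma~\ref{lem:reduction} with $K=\C$.
\end{proof}

\subsection{The period conjecture}
Let $Y$ be smooth and projective over $\Qb$, possibly disconnected. Call a
sub-Hodge structure of $H_j(Y;\Q)$ \emph{admissible} if its complexification
is defined over the $\Qb$-structure $P_{j,m}(Y)$. Kernels and images of
rational combinations of maps induced by morphisms over $\Qb$ are
admissible.

\begin{lemma}\label{lem:lift}
Let $V'\subset V\subset H_j(Y;\Q)$ be admissible. Every element of $V/V'$
which lies in the $\Qb$-structure induced by $P_{j,m}(Y)$ lifts to
$V\cap P_{j,m}(Y)$.
\end{lemma}

\begin{proof}
A hyperplane class and its Lefschetz decomposition define a polarization of
$H_j(Y;\Q)$. By \eqref{eq:P}, this bilinear form takes values in
$(\tpi)^{2m-j}\Qb$ on $P_{j,m}(Y)$. It is nondegenerate on every sub-Hodge
structure. So the orthogonal complement of $V'$ in $V$ is admissible and
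maps isomorphically onto $V/V'$. Take the lift in this complement.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Assume (1). The hard Lefschetz isomorphism is bijective on distinguished
classes, and these are now algebraic. So the standard conjecture holds over
$\Qb$.

Let $\rho\ne0$ be a rational residue of a foliation over $\Qb$, supported on
a union $S$ of connected components of the singular locus. By
Lemma~\ref{lem:periods}, $\rho\in P_{2m,m}(S)$. Choose a proper
hypercovering $S_\bullet\to S$ by smooth projective varieties over $\Qb$.
The graded piece $\operatorname{gr}^W_{-j}H_{2m}(S;\Q)$ is the homology of
the complex $H_j(S_\bullet;\Q)$ at the term $S_{2m-j}$ \cite{Deligne}. The
spectral sequence giving this description also exists in algebraic de Rham
cohomology, so the description respects the $\Qb$-structures.

Let $j\le2m$ be such that $\rho\in W_{-j}\setminus W_{-j-1}$. By
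Lemma~\ref{lem:lift}, the image of $\rho$ in $\operatorname{gr}^W_{-j}$
lifts to a nonzero rational class $\gamma\in P_{j,m}(S_{2m-j})$. By the
period conjecture, $j=2m$ and $\gamma$ is algebraic. Since $W_{-2m-1}=0$,
the residue $\rho$ is the direct image of $\gamma$. This proves (2).

Assume (2). The case $j=2m$ of the period conjecture follows from
Lemma~\ref{lem:reduction} with $K=\Qb$. Suppose that there is a nonzero
rational class $\gamma\in P_{j,m}(Y)$ with $j<2m$ and $Y$ connected. Choose
one with $j$ minimal, and then with $\dim Y$ minimal. Let $H$ be a smooth
hyperplane section, which is empty if $Y$ is a point.

The class $h\cap\gamma$ lies in $P_{j-2,m-1}(Y)$, so it vanishes by
minimality. The hard Lefschetz theorem then gives $j\le\dim Y$. If
$j<\dim Y$, then $\gamma$ lifts to a rational class in $P_{j,m}(H)$, by the
weak Lefschetz theorem and Lemma~\ref{lem:lift}. This contradicts
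minimality. So $\gamma$ is a primitive class in the middle cohomology
$H^j(Y;\Q)$, and its restriction to $Y\setminus H$ is nonzero.

Put $s=2m+1-j\ge2$, and consider
\[
  Z=Y\times(\PP^1)^s,\qquad U=(Y\setminus H)\times\mathbb G_m^s,\qquad
  u=\gamma|_{Y\setminus H}\times
  \Bigl[\frac{dt_1}{\tpi\,t_1}\wedge\dots\wedge\frac{dt_s}{\tpi\,t_s}\Bigr].
\]
Then $\dim Z=2m+1\ge3$ and $U$ is affine. The class
$u\in H^{2m+1}(U;\Q)$ is nonzero, and it lies in a pure sub-Hodge structure
of weight $j+2s>2m+2$. By \eqref{eq:P}, it also lies in
$(\tpi)^{-m-1}H^{2m+1}_{\dR}(U/\Qb)$.

Put $T=Z\setminus U$, and let $\rho\in H^{2m+2}(Z,U;\Q)=H_{2m}(T;\Q)$ be the
boundary of $u$. It lies in $P_{2m,m}(T)$ and has zero image in $Z$. The
kernel of the boundary map is pure of weight $2m+1$. So $\rho$ is a nonzero
element of a pure substructure of $H^{2m+2}(Z,U;\Q)$ of weight greater than
$2m+2$. Therefore $\rho$ is not algebraic. Theorem~\ref{thm:main} now gives
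a foliation over $\Qb$ with a rational residue which is not algebraic. This
contradicts (2).
\end{proof}

The case $j<2m$ of this argument does not use the standard conjecture. For
instance, when $Y$ is a point, it shows that Barbassa's conjecture over
$\Qb$ implies the transcendence of $\pi$.

\subsection{Consequences and examples}

\begin{example}\label{ex:hypersurface}
Let $T\subset\PP^{2m+1}$ be a smooth hypersurface, with $m\ge1$. Every
rational class on $\PP^{2m+1}$ is algebraic. By Theorem~A, every class in
$H_{2m}(T;\Q)$ is therefore the direct image of a rational residue of degree
$q+1$ along a smooth connected singular locus.

Take a quartic surface and a rational class which is not of type $(1,1)$.
The resulting residue is rational, but it is not a Hodge class. So
\cite[Conjecture~5.2]{Barbassa} does not hold over $\C$ as stated, even for
smooth singular loci. By Theorem~D, the period conjecture predicts that no
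such foliation can be defined over $\Qb$.
\end{example}

\begin{example}\label{ex:chow}
Let $\Gamma\in\CH_m(Y)_\Q$ be homologically trivial, with $m\ge1$. Apply
Theorem~A to $Z=Y\times\PP^{2m}$ and a hyperplane section $T$, with
$W=\Gamma\times[\mathrm{pt}]$ and $\rho=0$. By \eqref{eq:residue} and the
injectivity of $\iota_*$, the residue vanishes. On the other hand,
$\varphi(N_\F)\cap[X]$ pushes forward to $\Gamma$. Thus every homologically
trivial cycle of positive dimension is the direct image of a Chow
discrepancy in the sense of \cite[Remark~4.1]{Barbassa}, where the zero
residue is represented by the zero cycle.
\end{example}

\section{Final remarks}\label{s:final}

The statements about foliations in Theorems~B and~C hold unconditionally
when $d\le3$ or $d\ge n-1$, and so whenever $n\le5$. Indeed, in both
statements the class in question comes from a Hodge class on a resolution of
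$S$. Since $S$ has codimension at least two, this is a class of codimension
at most one or of dimension at most one. It is algebraic by the Lefschetz
theorem on $(1,1)$-classes and the hard Lefschetz theorem.

The foliations that we construct have large codimension, because of the gaps
in \eqref{eq:gaps}. In particular, our results do not decide
\cite[Conjecture~5.1]{Barbassa}, which predicts that the Chow discrepancy of
a codimension-one foliation is algebraically trivial. They also leave room
for unconditional theorems when the codimension is bounded. For $q=1$,
statement (2) of Theorem~B follows from \cite[Theorem~A]{Barbassa}. This
suggests the following problem.

\begin{question}
Is there a fixed $q\ge2$ for which statement \textup{(2)} of Theorem~B,
restricted to foliations of codimension $q$, already implies the Lefschetz
standard conjecture?
\end{question}

\end{document}
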